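# Coresets for Ordered Weighted Clustering: Near-Optimal Size for Every Weight Vector

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ordered $k$-median sorts the distances from $n$ points to $k$ centers and adds them with non-increasing weights. Known coresets for it are quadratic in $k$ and exponential in the dimension $d$. We give a formula for the optimal dimension-free coreset size of every weight vector, up to factors $\operatorname{polylog} n$ in the size and in the accuracy $\varepsilon$. For the sum of the $p$ largest distances, the formula gives
$$\tilde\Theta\Big(\min\Big\{n,\ \frac np\cdot\frac k{\varepsilon^2}\cdot\min\big\{\varepsilon^{-1},\,1+(kp/n)^{1/3}\big\}\Big\}\Big).$$
The upper bound extends to all symmetric norms, and the algorithm needs only a size budget, not the norm. In fixed dimension, we reduce the size of a coreset that serves all weights at once from $O(k^2\varepsilon^{-d}\log^2n)$ to $O(k\varepsilon^{-d}\log(n/k))$, which is optimal up to a factor $O(\log(1/\varepsilon))$. The dimension-free construction builds on the outlier sampling and non-component-wise error analysis that Fang, Huang and Yang introduced for robust geometric median.

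## 1 Introduction

The $k$-median objective measures how well a set of centers serves the average point. The $k$-center objective measures how well it serves the worst point. The first can neglect a badly served minority, while the second can be dictated by a single point. Ordered weighted objectives interpolate between them [6, 7].

**Ordered weighted clustering.** Let $P\subset\mathbb R^d$ be a multiset of $n$ points, and let $C\subset \mathbb R^d$ consist of at most $k\le n$ centers. Write $y=(\operatorname{dist}(x,C))_{x\in P}$, and let $y^\downarrow$ be $y$ sorted in non-increasing order. Given weights $1=v_1\ge\dots\ge v_n\ge0$, *ordered $k$-median* minimizes
$$\operatorname{cost}(P,C)=\sum_{j=1}^n v_j\,y^\downarrow_j .$$
The weight vector with $p$ ones followed by zeros defines *$p$-centrum*. More generally, one can take $\operatorname{cost}(P,C)=\|y\|$ for a *symmetric norm*, that is, a norm invariant under permutations and sign changes [7].

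**Coreset.** An $\varepsilon$-coreset is a weighted subset of $P$ that preserves the cost of every $C$ within a factor $1\pm\varepsilon$. For $k$-median, $\tilde O(k\varepsilon^{-2}\min\{\varepsilon^{-1},k^{1/3}\})$ points suffice in any dimension [8, 9, 13].

Braverman, Jiang, Krauthgamer and Wu [5] constructed coresets for ordered weights. For fixed $d$, they obtained size $O(k^2\varepsilon^{-d-1})$ for $p$-centrum. They also obtained a *simultaneous* coreset, valid for all weights, of size $O(k^2\varepsilon^{-d}\log^2n)$, and showed that such a coreset needs $\Omega(\log n)$ points. To our knowledge, these bounds have not been improved.

> *How does the size of a simultaneous coreset depend on $k$ and $n$?*

In high dimension no small coreset serves all weights, since $k$-center can require every point. The two ends of the family thus behave very differently.

> *Which weights admit small dimension-free coresets, and what is the optimal size for each?*

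### 1.1 Our contributions

We answer both questions; see Table 1. Throughout, $L=\lceil\log_2(2n)\rceil$, and $K$ is a sufficiently large absolute constant. In our bounds, $\tilde O$ and $\tilde\Theta$ hide powers of $L$.

**Theorem 1.1 (Simultaneous coreset in fixed dimension).** *Fix $d$, and let $n\ge2k$ and $\varepsilon\in(0,1)$. Every $P$ has a weighted subset of size $O(k\varepsilon^{-d}\log(n/k))$ that is an $\varepsilon$-coreset for all symmetric norms.*

*Conversely, there is a constant $K_d$ with the following property. If $k\ge2d$, $\varepsilon\le1/K_d$ and $n\ge k\varepsilon^{-K_d}$, then for some $P$, every simultaneous $\varepsilon$-coreset has size $\Omega(k\varepsilon^{-d}\log(n/k)/\log(1/\varepsilon))$.*

For general $d$, the answer depends on the *fundamental function* $\varphi(t)$, the norm of a vector with $t$ ones and $n-t$ zeros. We normalize $\varphi(1)=1$. For ordered weights, $\varphi(t)=v_1+\dots+v_t$.

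Call integers $1\le t\le s\le T\le n$ *$\varepsilon$-admissible* if $\varepsilon\varphi(T)\le\varphi(t)$. Define
$$E(s,T)=\min\Big\{\frac{\varphi(T)^2}{\varphi(s)^2},\frac{ks}T\Big\},\qquad
\Psi(k,\varepsilon)=\max\ \min\Big\{T,\ kE(s,T)\,\frac Tt\Big(\frac{\varphi(t)}{\varepsilon\varphi(T)}\Big)^2\Big\},$$
where the maximum is over $\varepsilon$-admissible triples.

**Theorem 1.2 (Dimension-free coreset).** *Given $P$, $k$ and a budget $N\ge k$, a randomized algorithm outputs a weighted subset of size $O(NL)$ in time $O(nkdL)$. With probability at least $1-1/n$, the output is an $\varepsilon$-coreset for all symmetric norms and all $\varepsilon\in(0,1)$ that satisfy $\Psi(k,\varepsilon/(KL^5))\le N$.*

Let $M(\varepsilon)$ be the largest ratio $T/t$ in an $\varepsilon$-admissible triple. Since $E(s,T)\le\varphi(T)^2/\varphi(t)^2$, we have $\Psi(k,\varepsilon)\le k\varepsilon^{-2}M(\varepsilon)$. For example, for fixed $z$, one set of $\tilde O(k\varepsilon^{-z-2})$ points serves all norms with $\varphi(T)/\varphi(t)\ge(T/t)^{1/z}$ for $t\le T$.

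**Theorem 1.3 (Lower bound for every weight vector).** *Let $k\ge6$ and $\varepsilon\le1/K$. For every weight vector $v$, there is a Euclidean dataset of $n$ points whose $\varepsilon$-coresets all have size $\Omega(\Psi(k,K\varepsilon)/L^{13})$. The same holds for every symmetric norm if, in addition, $k\ge M(\varepsilon)/\varepsilon^2$.*

**Corollary 1.4 ($p$-centrum).** *For $k\ge6$ and $\varepsilon\le1/K$, the optimal dimension-free coreset size for $p$-centrum is*
$$\tilde\Theta\big(\min\{n,\ (n/p)\,k\varepsilon^{-2}\min\{\varepsilon^{-1},1+(kp/n)^{1/3}\}\}\big).$$

In particular, preserving the cost of the worst-served one percent of the points takes essentially no more space than preserving the $k$-median cost.

| Setting | Prior results [5] | This paper |
|---|---|---|
| All weights, fixed $d$, upper bound | $O(k^2\varepsilon^{-d}\log^2n)$ | $O(k\varepsilon^{-d}\log\frac nk)$ |
| All weights, fixed $d$, lower bound | $\Omega(\log n)$ | $\Omega(k\varepsilon^{-d}\log\frac nk/\log\frac1\varepsilon)$ |
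| $p$-centrum, any $d$ | exponential in $d$ | Corollary 1.4 |
| Given weights, any $d$ | exponential in $d$ | $\Psi$ (Theorems 1.2 and 1.3) |

*Table 1: Coreset sizes for ordered $k$-median.*

### 1.2 Technical overview

#### 1.2.1 Overview for Theorem 1.2

**Revisiting robust geometric median.** Fang, Huang and Yang [10] replace the outliers of an approximate solution by a uniform sample. Their analysis does not ask the data and the coreset to have equally many outliers in each component. It bounds the total mismatch, and charges each mismatched point only for the short range of distances in which the mismatch can occur.

This applies to our problem because $\operatorname{top}_t(y)=y^\downarrow_1+\dots+y^\downarrow_t$ is exactly the cost of the $t$ outliers of $C$. Moreover, these sums control every symmetric norm.

**Obstacle.** We repeatedly cover a constant fraction of the points by $O(k)$ cells of small radius, sample from the cells, and recurse on the outliers. A component-wise analysis would preserve the top sums of each cell separately. But a sample can miss the farthest point of a cell, and all $k$ centers can be placed against one cell. Guarding each cell in this way leads to a quadratic dependence on $k$.

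**Key approach.** Following the principle of [10], we treat all cells of one round that lie at a similar distance from $C$ as a whole. One threshold separates their top $t$ points from the rest, and the number of points above it in a given cell may differ between the data and the sample. We compare the two at slightly different thresholds. This margin lets us replace the range-space approximation of [10] by chaining over dimension-free nets.

#### 1.2.2 Overview for Theorem 1.3

Among $T$ points, a query leaves $s$ points far from the centers, and at most $t$ of these lie at exactly the maximum distance. One extra center lowers that maximum and changes nothing else. The difference between the two costs reveals how many points attained the maximum. Such counts encode about $\Psi$ bits.

### 1.3 Other related work

**Coresets for $(k,z)$-clustering.** See [8, 9, 13] and, for recent tight bounds, [12]. We do not claim the $k$-median case of our theorems as new. Our chaining argument and our two net bounds adapt ideas from [3, 8, 9, 13], together with the nearest-point device of terminal embeddings [18]. Our layers are those of Mettu and Plaxton [17], and moving points to a net goes back to [11].

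In the lower bound, using one center to control the distances to many clusters follows [13]. Recovering parities from inner products is related to [16], and choosing the components whose errors share a sign is related to [2].

**Other objectives.** Recent robust coresets appear in [14, 15]. Capacitated coresets are analyzed through dual variables in [20], and our threshold is also a dual variable. Approximation schemes for general norm objectives that avoid coresets are given in [1].

## 2 Preliminaries

A *weighted subset* $S\subseteq P$ has positive integer weights $w$ that sum to $n$; we put $w=0$ outside $S$. For a vector $y$ indexed by points, $y^w$ repeats each entry $y_x$ exactly $w(x)$ times. We set $\operatorname{cost}(S,C)=\|y^w\|$. We call $S$ an *$\varepsilon$-coreset* if $\operatorname{cost}(S,C)\in(1\pm\varepsilon)\operatorname{cost}(P,C)$ for all $C$ with $1\le |C|\le k$.

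We use Ky Fan dominance [4, Chapter IV]: if $y,y'\ge0$ and $\operatorname{top}_t(y)\le\operatorname{top}_t(y')$ for all $t$, then $\|y\|\le\|y'\|$ for every symmetric norm. It follows that $\varphi(t)$ and $t/\varphi(t)$ are non-decreasing, and that $\varphi(t)y^\downarrow_t\le\|y\|$. We also use the identity [19]
$$\operatorname{top}_t(y)=\min_{\tau}\Big(t\tau+\sum_x(y_x-\tau)_+\Big),\tag{1}$$
in which $\tau=y_t^\downarrow$ attains the minimum.

**Lemma 2.1 (From top sums to norms).** *If $y,y'\ge0$ and $|\operatorname{top}_t(y)-\operatorname{top}_t(y')|\le\delta t/\varphi(t)$ for all $t$, then $\big|\|y\|-\|y'\|\big|\le\delta L$.*

*Proof.* Let $u_j=1/\varphi(j)$. Each dyadic block of coordinates of $u$ has norm at most 1, so $\|u\|\le L$. Since $\operatorname{top}_t(u)\ge t/\varphi(t)$, we have $\operatorname{top}_t(y')\le\operatorname{top}_t(y^\downarrow+\delta u)$. Hence $\|y'\|\le\|y\|+\delta L$. The other direction is symmetric. ∎

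**Lemma 2.2 (Covering half the points, after [17]).** *Let $R\subseteq P$ have $m$ points. In time $O(mkdL)$ we can find at most $3k$ anchors in $R$ and a radius $r$ such that at least $m/2$ points of $R$ are within distance $r$ of an anchor. With probability at least $1-(2n)^{-4}$, the distance vector $y$ of every $C$ satisfies $r\le2y^\downarrow_{\lceil m/4\rceil}$.*

*Proof.* Let $r^*$ be the minimum over $C$ of the $\lceil m/4\rceil$-th largest distance from a point of $R$ to $C$. Then $r^*\le y^\downarrow_{\lceil m/4\rceil}$ for every $C$. At least $3m/4$ points of $R$ can be split into $k$ parts of diameter at most $2r^*$. Let the part sizes be $p_im$.

Draw $3k$ independent uniform anchors. The expected fraction of $R$ in parts without an anchor is $\sum_ip_i(1-p_i)^{3k}\le1/(3e)<1/8$. So with probability at least $1/2$, half of $R$ is within $2r^*$ of the anchors. Repeat $4L$ times, and keep the anchors that cover half of $R$ with the smallest radius. ∎

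## 3 Simultaneous coresets in fixed dimension

### 3.1 Proof of the upper bound in Theorem 1.1

Start with $R=P$. While $|R|>k$, apply Lemma 2.2 and remove the covered points from $R$. Among the removed points choose a maximal $(\varepsilon r/8)$-separated subset, and move each removed point to its nearest chosen point. Keep the final $R$ unchanged.

By a volume bound, each round chooses at most $3k(1+16/\varepsilon)^d$ points. There are at most $\lceil\log_2(n/k)\rceil$ rounds, which gives the stated size.

Assume that all calls to Lemma 2.2 succeed, and fix $C$. List the points so that every set $R$ is a prefix. If the $i$-th point is removed when $|R|=m$, then $i\le m$, so it moves by at most $(\varepsilon/4)y^\downarrow_{\lceil i/4\rceil}$. The vector $(y^\downarrow_{\lceil i/4\rceil})_{i\le n}$ is a sum of four vectors of norm at most $\|y\|$. By the triangle inequality, the cost changes by at most $\varepsilon\|y\|$. ∎

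### 3.2 Proof of the lower bound in Theorem 1.1

Put $\alpha=8d\varepsilon\le1/4$, $R_j=(32d)^{-j}$ and $A=\lceil2^{13}d^3\alpha^{-d-1}\rceil$. Let $Z_j$ be a grid of spacing $\alpha R_j$ filling $[R_j/2,R_j]^d$, so that $(2\alpha)^{-d}\le|Z_j|\le\alpha^{-d}$. Give each point of $Z_j$ multiplicity $A^j$.

The dataset consists of $k_0=\lfloor k/(2d)\rfloor$ widely separated copies of $Z_1\cup\dots\cup Z_J$. Here $J$ is maximal with $2k_0\alpha^{-d}A^J\le n$, so $J=\Omega(\log(n/k)/\log(1/\varepsilon))$. The remaining points lie at the origin of one copy.

Let $S$ be a simultaneous $\varepsilon$-coreset. It suffices to show that, for each $j$, $S$ contains every location of $Z_j$ in at least half of the copies. Suppose instead that $b\ge k_0/2$ copies each miss a location of $Z_j$. Set
$$R=R_j,\qquad p=bA^j,\qquad q=\lfloor\alpha p/(32d)\rfloor\ge\alpha p/(64d).$$
Call the points of the grids $Z_i$ with $i<j$ *outer*.

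**Outer points contribute little.** Place a center at each origin. The outer points of $P$ have total distance at most
$$k_0\alpha^{-d}\sqrt d\,A^jR\sum_{l\ge1}(32d/A)^l\le qR.$$
Every other distance is at most $\sqrt d\,R$. So the $q$-centrum cost is at most $2dqR$ for $P$, and at most $4dqR$ for $S$. Each outer point has distance at least $16dR$. Hence the outer points of $S$ have total weight less than $q$, and their total weighted distance to the origins is at most $4dqR$.

**Isolating the missing locations.** In each of the $b$ copies, take a missing location $z$ and place $2d$ centers at $z\pm dRe_l$, $l\in[d]$. In every other copy, place one center in the middle of $[0,R]^d$. The $p$-centrum cost of $P$ is at least $pdR$.

A non-outer point $x\in S$ in one of the $b$ copies has $a:=\|x-z\|_\infty\in[\alpha R,R]$. Its squared distance to the nearest center is at most
$$d^2R^2-2dRa+da^2\le d^2R^2-dRa.$$
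Its distance is therefore at most $dR-\alpha R/2$. The same bound holds for non-outer points in the other copies.

Every origin is within $2dR$ of a center, so the outer points of $S$ contribute at most $6dqR\le\alpha pR/4$. The $p$-centrum cost of $S$ is thus at most $pdR-\alpha pR/4=(1-2\varepsilon)pdR$, a contradiction. ∎

## 4 Dimension-free coresets

**Algorithm 1.** *Input:* $P$, $k$ and $N\ge k$.

1. Set $\kappa=\lceil N/k\rceil$ and $R=P$.
2. While $m:=|R|\ge12k\kappa$:
   - Apply Lemma 2.2 to $R$, and assign each covered point to a nearest anchor.
   - Put $\mu=\lfloor m/(12k\kappa)\rfloor$. Split the points of each anchor into *cells* of exactly $\mu\kappa$ points, leaving fewer than $\mu\kappa$ over. These cells form a *layer*.
   - From each cell draw $\kappa$ independent uniform points. Each draw adds weight $\mu$.
   - Remove the layer from $R$.
3. Return the sampled points together with the remaining points of $R$, which have weight 1.

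The cell size lies in $[m/(24k),m/(12k)]$. So a layer has at most $24k$ cells and at least $m/2-m/4=m/4$ points. The size and time bounds of Theorem 1.2 follow. From now on we fix the layers and assume that all calls to Lemma 2.2 succeeded.

Every cell keeps its total weight, and distances to $C$ vary by at most $2r$ within it. Thus, for a union $B$ of cells of one layer and $t\le|B|$,
$$\operatorname{err}_t(B):=\big|\operatorname{top}_t((y|_B)^w)-\operatorname{top}_t(y|_B)\big|\le2rt.\tag{2}$$

Given $C$, a cell with anchor $a$ has *class* 4 if $\operatorname{dist}(a,C)\le4r$. It has class $D\in\{8,16,\dots\}$ if $Dr/2<\operatorname{dist}(a,C)\le Dr$. A *piece* is the union of the cells of one class in one layer.

**Lemma 4.1 (Induced error of a piece).** *With probability at least $1-1/(2n)$, the following holds for every layer with $r>0$ and every $C$ with $y^\downarrow_1\le n^2r$. If $B$ is a piece of class $D$ with $j$ cells, then for all $t\le|B|$,*
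$$\operatorname{err}_t(B)=O\Big(L^{3/2}\,r\sqrt{t\mu k\min\{j,D^2\}}\Big).$$

This event does not involve the norm, so one sample serves all norms within the budget.

*Proof of Theorem 1.2.* Put $\delta=\varepsilon/(KL^5)$ and assume $\Psi(k,\delta)\le N$. If $\delta<1/n$, the triple $(n,n,n)$ gives $N\ge n$, and the algorithm returns $P$. So let $\delta\ge1/n$.

Fix $C$. If $\|y\|=0$, both costs vanish. Otherwise scale so that $\|y\|=1$. Then $y_1^\downarrow\le1$, and every layer has
$$r\le2/\varphi(\lceil m/4\rceil)\le8/\varphi(m).$$
If $r<n^{-2}$, we treat the whole layer as one piece. We claim that for every piece $B$ and every $1\le t\le s:=|B|$,
$$\operatorname{err}_t(B)=O\big(L^{3/2}\delta\,t/\varphi(t)\big).\tag{3}$$

If $r<n^{-2}$ or $\delta\varphi(m)>\varphi(t)$, this follows from (2). Otherwise both $(t,s,m)$ and $(t,m,m)$ are $\delta$-admissible. Put $E'=\max\{1,E(s,m)\}$. Since $m>N\ge\Psi(k,\delta)$, the definition of $\Psi$ gives
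$$N\ge kE'\,\frac mt\Big(\frac{\varphi(t)}{\delta\varphi(m)}\Big)^2.$$
As $\mu\le m/N$, we obtain
$$\mu kE'/\varphi(m)^2\le\delta^2t/\varphi(t)^2.\tag{4}$$

Next, $r^2\min\{j,D^2\}=O(E'/\varphi(m)^2)$. For $D=4$ this follows from $r\le8/\varphi(m)$. For $D\ge8$ it follows from two bounds:

- We have $j\le24ks/m$, so $r^2j=O\big((ks/m)/\varphi(m)^2\big)$.
- All $s$ points of $B$ have distance at least $Dr/4$ from $C$, so $r^2D^2\le16/\varphi(s)^2$.

Lemma 4.1 and (4) now give (3).

There are $O(L^2)$ pieces, together with the final set $R$, which has no error. The value $\operatorname{top}_t(y)$ is the maximum of $\sum_B\operatorname{top}_{t_B}(y|_B)$ over integers $0\le t_B\le|B|$ with sum $t$. The same holds for $y^w$, since $w(B)=|B|$. As $t/\varphi(t)$ is non-decreasing, (3) gives
$$|\operatorname{top}_t(y^w)-\operatorname{top}_t(y)|=O\big(L^{7/2}\delta\,t/\varphi(t)\big).$$
By Lemma 2.1, the two costs differ by $O(L^{9/2}\delta)$, which is at most $\varepsilon$ for large $K$. ∎

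### 4.1 Proof of Lemma 4.1: sampling without aligning the cells

Fix a layer and scale so that $r=1$. Consider pairs $(B,y)$, where $B$ is a union of cells and $y:B\to[0,n^2]$ varies by at most 2 on each cell. An *$\eta$-net* for a family of such pairs is a set that contains, for each member $(B,y)$, a pair $(B,\tilde y)$ with $|y-\tilde y|\le\eta$ on $B$. Here $\tilde y$ may be any real function on $B$.

**Lemma 4.2 (Non-component-wise error).** *Let $H\ge L$. Suppose a family has an $\eta$-net of size at most $\exp(H/\eta^2)$ for every $\eta\in[1/n,1]$. With probability at least $1-(2n)^{-6}$, all its members and all $t\le|B|$ satisfy*
$$|\operatorname{top}_t(y^w)-\operatorname{top}_t(y)|=O(L\sqrt{t\mu H}).$$

*Proof.* Let $K_1$ be a large constant. Fix $t$, and let $\eta_0$ be the least number $2^i$, $i\in\mathbb Z$, that is at least $4\sqrt{K_1\mu H/t}$. If $\eta_0>1$, the bound (2) suffices. Otherwise $\eta_0\in[1/n,1]$. For dyadic $\eta\in[\eta_0,1]$ put $u_\eta=K_1H/\eta^2$, so that $\mu u_\eta\le t/16$.

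Let $g$ be a fixed function on the layer with $|g|\le a$ and at most $2t$ nonzero values. Then $X(g)=\sum_x(w(x)-1)g(x)$ is a sum of independent centered variables. Each is bounded by $2\mu a$, and their total variance is at most $2t\mu a^2$. By Bernstein's inequality,
$$|X(g)|\le4a\sqrt{t\mu u_\eta}\quad\text{with probability at least }1-2e^{-u_\eta}.\tag{5}$$
At scale $\eta$ we will apply (5) to at most $n^{O(1)}e^{2H/\eta^2}$ functions, which do not depend on the sample. For large $K_1$, all these bounds hold with the stated probability, for all scales and all $t$.

**Step 1: one threshold for all cells.** Let $0\le\tau\le n^2+2$, and suppose that at most $2t$ entries of $y$ exceed $\tau$. Put $f=(y-\tau)_+$ on $B$. Let $\tilde y_\eta$ be the net function for $y$, let $\tau_\eta$ be $\tau$ rounded up to a multiple of $\eta$, and set $f_\eta=(\tilde y_\eta-\tau_\eta-\eta)_+$. Extend these functions by zero outside $B$. Then
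$$(f-3\eta)_+\le f_\eta\le f.\tag{6}$$
Let $\bar f$ equal, on each cell, the minimum of $f_1$ on that cell. Write
$$f_{\eta_0}=\bar f+(f_1-\bar f)+\sum_{\eta_0\le\eta<1}(f_\eta-f_{2\eta}).$$
Since cells keep their weight, $X(\bar f)=0$. Each other term is supported within the support of $f$. The term at scale $\eta$ is bounded by $6\eta$, where $f_1-\bar f$ counts as scale 1. It is determined by at most two net elements and two rounded thresholds. Hence (5) gives $|X(f_{\eta_0})|\le\Delta$ for some $\Delta=O(L\sqrt{t\mu H})$.

Write $h(\tau)=\sum_{x\in B}(y_x-\tau)_+$, and let $h^w$ be the corresponding weighted sum. By (6),
$$h^w(\tau+3\eta_0)\le h(\tau)+\Delta,\qquad h(\tau+3\eta_0)\le h^w(\tau)+\Delta.\tag{7}$$

**Step 2: the total misalignment.** Let $\tau^w$ be the $t$-th largest entry of $y^w$. We claim that fewer than $2t$ entries of $y$ exceed $\tau^w+2\eta_0$.

Suppose not, and let $U$ index the $2t$ largest entries of $\tilde y_{\eta_0}$, with ties broken in a fixed way. Then $y>\tau^w$ on $U$. The set $U$ depends only on the net element, so (5) applies to its indicator and gives $w(U)\ge2t-t=t$. This contradicts the definition of $\tau^w$.

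**Step 3: conclusion.** Apply (1) and the first inequality of (7) at $\tau=y_t^\downarrow$. This gives
$$\operatorname{top}_t(y^w)\le\operatorname{top}_t(y)+3\eta_0t+\Delta.$$
By Step 2, the second inequality of (7) applies at $\tau=\tau^w+2\eta_0$. This gives
$$\operatorname{top}_t(y)\le t(\tau^w+5\eta_0)+h^w(\tau^w)+\Delta=\operatorname{top}_t(y^w)+5\eta_0t+\Delta.$$
Finally, $\eta_0t=O(\sqrt{t\mu H})$. ∎

### 4.2 Proof of Lemma 4.1: the nets

**Lemma 4.3 (Net size).** *Fix $D\le2n^2$ and $j\ge1$. Consider the pairs $(B,y|_B)$ arising from center sets with $y_1^\downarrow\le n^2$ whose piece $B$ of class $D$ has $j$ cells. This family satisfies the hypothesis of Lemma 4.2 with $H=O(kL\min\{j,D^2\})$.*

*Proof.* We use the standard perceptron argument. Given at most $n$ fixed vectors $u_i$ in the unit ball, the inner products of any $u$ in the unit ball with all of them can be specified to accuracy $\xi\le1$ using $O(L/\xi^2)$ bits. Indeed, start from $u'=0$. While some $|\langle u_i,u-u'\rangle|$ exceeds $\xi$, add $\pm\xi u_i$ to $u'$ with the appropriate sign. Each step lowers $\|u-u'\|_2^2$ by at least $\xi^2$, so there are at most $\xi^{-2}$ steps.

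Specifying $B$ takes $24k$ bits. For a center $c$, let $b$ be a nearest point of $B$, and put $\ell=\|c-b\|_2$. Since $y\le D+1$ on $B$, we discard centers with $\ell>D+1$. For each remaining center we record $b$, and then use one of two encodings.

*First encoding.* Move $c$ toward $b$ by at most $\eta/2$, so that $\ell$ becomes a multiple of $\eta/2$, and record $\ell$. The point $b$ is still nearest. Hence every $x\in B$ satisfies $\ell\le\|x-c\|_2$ and $\|x-b\|_2\le2\|x-c\|_2$. We have
$$\|x-c\|_2^2=\|x-b\|_2^2+\ell^2-2\langle x-b,c-b\rangle.$$
Specify the normalized inner products to accuracy $\xi=\eta/(8(D+2))$. This determines every squared distance, and hence every distance, within a factor $1\pm4\xi$. Taking the minimum over the centers determines $y$ within $\eta$. The cost is $O(LD^2/\eta^2)$ bits per center. This already suffices when $D=4$.

*Second encoding, for $D\ge8$.* For $x$ in a cell with anchor $a$,
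$$\|x-c\|_2^2=\|x-a\|_2^2+\|a-c\|_2^2+2\langle x-a,a-b\rangle-2\langle x-a,c-b\rangle.$$
For each of the $j$ cells, record whether $\|a-c\|_2>D+2$. If so, $c$ serves no point of that cell and is ignored there. If not, record $\|a-c\|_2^2$ within $\eta D/8$.

Since $\|x-a\|_2\le1$ and $\|c-b\|_2\le D+1$, another $O(L/\eta^2)$ bits specify all the products $\langle x-a,c-b\rangle$ within $\eta D/16$. The relevant squared distances are then known within $\eta D/4$. All these distances are at least $D/4$, so they are known within $\eta$. The cost is $O(Lj+L/\eta^2)=O(Lj/\eta^2)$ bits per center. ∎

Lemma 4.1 follows from Lemmas 4.2 and 4.3 by a union bound over the layers and the values of $D$ and $j$.

## 5 Lower bound for every weight vector

### 5.1 The instances

Fix $s\le T\le n$, positive integers $G,F,I,J,m,\mu$, and a real number $\Lambda\ge\sqrt I$. Put $\Pi=IJm$, and assume
$$(G-1)I+J+2\le k,\qquad\mu\Pi F\le s,\qquad Gs\le T.\tag{8}$$
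Let $b=4\lceil\log_2(2m)\rceil$ and $W=16b$. Then $W\le64L$, and $W=64$ when $m=1$.

Choose $2m$ vectors $u_{a,0},u_{a,1}\in\{0,1\}^b$, for $a\in[m]$, such that no nonempty set of at most four of them sums to zero modulo 2. A greedy choice works, because at most $(2m)^3<2^b$ vectors are excluded at each step.

A *label* is a tuple $(g,f,i,h,a)\in[G]\times[F]\times[I]\times[J]\times[m]$, and $g$ is its *group*. There are $Q=GF\Pi$ labels. A string $\sigma\in\{0,1\}^Q$ gives each label a bit, and thereby a vector $u\in\{u_{a,0},u_{a,1}\}$. For each label, the dataset $P_\sigma$ contains $\mu$ copies of
$$x=o_g+\big(\Lambda e_i,\ e_f,\ e_h,\ (1,u)\otimes(1,u),\ *,\ 0\big).$$
The entry $*$ is chosen so that the blocks after the first have total Euclidean norm $W$. The remaining points of $P_\sigma$ lie at a location $o_0$. The locations $o_0,\dots,o_G$ are very far apart.

A *query* consists of $g$, $f^*\in[F]$, $\xi\in\{0,1\}^b$, $\ell\in\{0,\dots,b\}$ and $\beta\in\{0,1\}^{I\times J}$. Its center set $C$ consists of $o_0$, the points $o_{g'}+(\Lambda e_i,0,\dots,0)$ for $g'\in[G]\setminus\{g\}$ and $i\in[I]$, and
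$$c_{h'}=o_g+\Big(\sum_i\beta_{ih'}e_i,\ -\Lambda e_{f^*},\ \Lambda e_{h'},\ \Lambda(-\ell,\xi)\otimes(-\ell,\xi),\ 0,\ *\Big),\qquad h'\in[J].$$
Let $C^+=C\cup\{c_0\}$, where
$$c_0=o_g+\big(0,0,0,\ \Lambda(1,0)\otimes(1,0),\ 0,\ *\big).$$
In these centers, $*$ is chosen so that the distance to $o_g$ is $\Lambda W^2$. This is possible because $I+\Lambda^2(2+(b^2+b)^2)\le\Lambda^2W^4$. By (8), $|C^+|\le k$.

Let $\nu(\sigma)$ be the number of labels in group $g$ with $f=f^*$, $\beta_{ih}=0$ and $\langle u,\xi\rangle=\ell$. Note that $\nu(\sigma)\le\Pi$. Put
$$D^2=\Lambda^2+W^2+\Lambda^2W^4,\qquad\gamma=D-\sqrt{D^2-2\Lambda}.$$
Then $\Lambda W^2\le D\le2\Lambda W^2$, $\gamma\ge1/(2W^2)$ and $D-\gamma\ge D/2\ge W$.

**Lemma 5.1 (Reading a count).** *Exactly $\mu\nu(\sigma)$ points of $P_\sigma$ have distance $D$ from $C$, and all others have distance at most $D-\gamma$. Adding $c_0$ lowers the former distances to $D-\gamma$ and changes nothing else. Both costs are at most $W\varphi(T)+D\varphi(s)$.*

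*Proof.* Points outside group $g$ have distance at most $W$ and are unaffected by $c_0$. For $x$ in group $g$,
$$\|x-c_{h'}\|_2^2=D^2-2\Lambda\big(\beta_{ih'}-\mathbf 1[f=f^*]+\mathbf 1[h=h']+(\langle u,\xi\rangle-\ell)^2\big).$$
This is minimized at $h'=h$. There the bracket equals $\beta_{ih}+\mathbf 1[f\ne f^*]+(\langle u,\xi\rangle-\ell)^2$, a non-negative integer that vanishes exactly for the labels counted by $\nu(\sigma)$. Also $\|x-c_0\|_2^2=D^2-2\Lambda$.

The cost bound holds because group $g$ has at most $s$ points, and at most $T$ points have nonzero distance. ∎

**Lemma 5.2 (Separating two instances).** *Suppose $\sigma$ and $\sigma'$ differ in at least $Q/4$ labels.*

1. *Some query has $|\nu(\sigma)-\nu(\sigma')|\ge\Pi/(10W\sqrt m)$.*
2. *If $m=1$, some query makes one of the two counts zero and the other at least $\Pi/8$.*

*Proof.* Choose $(g,f^*)$ so that the strings differ in at least $\Pi/4$ of its labels. Let $\delta_{ih}\le m$ count these differences for the pair $(i,h)$. Let $\alpha_{ih}$ be the indicator of the vectors that $\sigma$ selects for this pair, minus the corresponding indicator for $\sigma'$.

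For uniform $\xi$, put $Z=\sum_u\alpha_{ih}(u)(-1)^{\langle u,\xi\rangle}$. The signs are four-wise independent, so $\mathbb EZ^2=2\delta_{ih}$ and $\mathbb EZ^4\le3(\mathbb EZ^2)^2$. By Hölder's inequality,
$$\mathbb E|Z|\ge\sqrt{2\delta_{ih}/3}\ge4\delta_{ih}/(5\sqrt m).$$
Let $A_{ih}(\xi,\ell)$ be the sum of $\alpha_{ih}(u)$ over all $u$ with $\langle u,\xi\rangle=\ell$. Then $|Z|\le\sum_{\ell=0}^b|A_{ih}(\xi,\ell)|$. By averaging, some $(\xi,\ell)$ satisfies
$$\sum_{i,h}|A_{ih}(\xi,\ell)|\ge\Pi/(5W\sqrt m).$$
The terms of one sign carry at least half of this sum. Setting $\beta_{ih}=0$ exactly on those terms proves part 1.

For part 2, after possibly exchanging the strings, at least $\Pi/8$ pairs $(i,h)$ have bit 0 in $\sigma$ and bit 1 in $\sigma'$. Set $\beta_{ih}=0$ exactly on these pairs, and choose $\xi,\ell$ with $\langle u_{1,0},\xi\rangle=\ell\ne\langle u_{1,1},\xi\rangle$. ∎

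### 5.2 Proof of Theorem 1.3

**Counting.** By the Gilbert–Varshamov bound, there are at least $e^{Q/8}$ strings with pairwise distance at least $Q/4$. All their instances use a common list of at most $3n$ locations. On this list there are at most $(2n)^{2q}$ weighted sets of size at most $q$. So if no two of these instances share an $\varepsilon$-coreset, one of them requires size $\Omega(Q/L)$.

**Parameters.** Suppose we are given $t_1\le s\le T$, a number $\Lambda$ with $1\le\Lambda^2\le ks/T$, and a number $m_0\ge1$. Choose positive integers $I\le\Lambda^2$, $J\le k/2-2$ and $m\le m_0$ that maximize $\Pi=IJm$ subject to $\Pi\le t_1$. Either all three are as large as their own bounds allow, or $\Pi>t_1/2$. Hence
$$\Pi\ge\min\{t_1,k\Lambda^2m_0\}/28.$$
Set $\mu=\lfloor t_1/\Pi\rfloor$, $F=\lfloor s/t_1\rfloor$ and $G=\max\{1,\lfloor T/(2s)\rfloor\}$. Then (8) holds, and
$$t_1/2\le\mu\Pi\le t_1,\qquad Q\ge\frac{T\Pi}{8t_1}\ge\frac1{224}\min\Big\{T,\ k\Lambda^2m_0\frac T{t_1}\Big\}.\tag{9}$$

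**Ordered weights.** Let $(t,s,T)$ attain $\Psi(k,K\varepsilon)$. We may assume $E(s,T)\ge1$, since otherwise we can replace $s$ by $T$. Put $\Lambda^2=E(s,T)$ and $\lambda=\varphi(t)/(\varepsilon\varphi(T))\ge K$.

By Lemma 5.1, all query costs are at most $3W^2\varphi(T)$, and
$$\operatorname{cost}(P_\sigma,C)-\operatorname{cost}(P_\sigma,C^+)=\gamma\,\varphi(\mu\nu(\sigma)).$$
If $P_\sigma$ and $P_{\sigma'}$ share an $\varepsilon$-coreset, their costs on $C$, and on $C^+$, differ by at most $6\varepsilon W^2\varphi(T)$. So every query satisfies
$$|\varphi(\mu\nu(\sigma))-\varphi(\mu\nu(\sigma'))|\le24W^4\varphi(t)/\lambda.\tag{10}$$
Let $\lambda_0=500\cdot64^5L^6$. We choose $t_1$ and $m_0$ so that (10) fails.

*Case 1: $\lambda<\lambda_0$.* Take $t_1=t$ and $m_0=1$, so that $W=64$. For the query of Lemma 5.2(2), one count is zero and the other satisfies $t/16\le\mu\nu\le t$. The left side of (10) is then at least $\varphi(t)/16$. This contradicts (10) for large $K$.

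*Case 2: $\lambda\ge\lambda_0$.* Take $m_0=(\lambda/\lambda_0)^2$, and let $t_1$ maximize $jv_j$ over $j\le t$. Then $\varphi(t)\le t_1v_{t_1}\sum_{j\le t}1/j\le Lt_1v_{t_1}$. The increments of $\varphi$ up to $t_1$ are at least $v_{t_1}$. For the query of Lemma 5.2(1), the left side of (10) is therefore at least
$$\frac{v_{t_1}\mu\Pi}{10W\sqrt m}\ge\frac{\lambda_0\,\varphi(t)}{20WL\lambda}>\frac{24W^4\varphi(t)}\lambda.$$

In both cases $t_1\le t$ and $m_0\ge(\lambda/\lambda_0)^2$. So (9) gives $Q=\Omega(\Psi(k,K\varepsilon)/L^{12})$, and the counting argument completes the proof for ordered weights.

**Arbitrary symmetric norms.** Take $t$ and $T$ from a triple attaining $\Psi(k,K\varepsilon)$. Use $s=t_1=t$, $m_0=1$ and $\Lambda=1/(K\varepsilon)$. The hypothesis on $k$ gives $\Lambda^2\le kt/T$. Since $\Psi(k,K\varepsilon)\le\min\{T,k\Lambda^2T/t\}$, inequality (9) gives $Q\ge\Psi(k,K\varepsilon)/224$.

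Here $W=64$ and $\varphi(T)\le\Lambda\varphi(t)$, so $W\varphi(T)\le D\varphi(t)/64$. All query costs are thus at most $2D\varphi(t)$.

Use the query of Lemma 5.2(2), say with $\nu(\sigma')=0$ and $\mu\nu(\sigma)\ge t/16$. Let $y$ be the sorted vector of distances from $P_\sigma$ to $C^+$. Choose $\theta$ of dual norm 1 with $\langle\theta,y\rangle=\|y\|$. By symmetry, $\theta$ can be taken non-negative and non-increasing. With $\Theta=\theta_1+\dots+\theta_t$,
$$D\varphi(t)/32\le\|y\|\le D\Theta+W\varphi(T).$$
Hence $\Theta\ge\varphi(t)/64$. Removing $c_0$ raises the first $\mu\nu(\sigma)$ entries of $y$ by $\gamma$. It therefore raises the cost of $P_\sigma$ by at least
$$\gamma\Theta/16\ge\varphi(t)/(2048W^2),$$
while the cost of $P_{\sigma'}$ does not change. A common $\varepsilon$-coreset would limit this increase to $8\varepsilon D\varphi(t)\le16W^2\varphi(t)/K$. For large $K$ this is a contradiction. ∎

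## 6 Special cases and other metric spaces

### 6.1 Proof of Corollary 1.4

Here $\varphi(t)=\min\{t,p\}$. For an admissible triple, put
$$\rho=\varphi(T)/\varphi(t),\qquad\rho_s=\varphi(T)/\varphi(s)\le\rho\le1/\varepsilon,\qquad u=T/\varphi(T)\le n/p.$$
Since $T/t\le\rho u$, the second term in the definition of $\Psi$ is at most $k\varepsilon^{-2}uE/\rho$, where $E=E(s,T)$. If $s\ge p$, then $E/\rho\le1$. If $s<p$, then
$$E/\rho\le\min\{\rho_s,\ k/(u\rho_s^2)\}\le\min\{\varepsilon^{-1},(k/u)^{1/3}\}.$$
Both resulting bounds increase with $u$. So $\Psi$ is at most the expression in the corollary.

Conversely, the triple $(p,n,n)$ gives $\min\{n,(n/p)k\varepsilon^{-2}\}$. If $\rho_0:=\min\{\varepsilon^{-1},(kp/n)^{1/3}\}$ is at least 1, take $T=n$ and $t=s=\lceil p/\rho_0\rceil$. Since $\rho_0\le p$, we have $E\ge\rho_0^2/4$, and this triple gives at least $\min\{n,(n/p)k\varepsilon^{-2}\rho_0/4\}$.

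So $\Psi$ equals the stated expression up to a constant factor. Scaling $\varepsilon$ by $\operatorname{polylog}n$ changes that expression by at most $\operatorname{polylog}n$. Theorems 1.2 and 1.3 now give the corollary. ∎

### 6.2 Extension to finite metric spaces

Let $\Psi_1$ be defined like $\Psi$, using only triples with $s=T$. For these triples $E(s,T)=1$.

**Theorem 6.1.** *In metric spaces with $n^{O(1)}$ points, the coreset guarantee of Theorem 1.2 holds with $\Psi_1$ in place of $\Psi$, where $K$ may depend on the exponent. The lower bound of Theorem 1.3 for weight vectors holds with $\Psi_1$ in some such space.*

*Proof.* Lemma 2.2 uses only the triangle inequality. Treat each layer as a single piece. There are $n^{O(k)}$ center sets, so Lemma 4.2 applies with $H=O(kL)$. The proof of (3) then needs only the triple $(t,m,m)$.

For the lower bound, start Section 5.2 from a best triple with $s=T$. Then $G=I=1$, and all instances and queries together use only $n^{O(1)}$ locations. Take these locations as the metric space. ∎

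## 7 Conclusion and future work

Sampling the outliers, and analyzing the sample without aligning the clusters, gives near-optimal dimension-free coresets for every ordered $k$-median objective. In fixed dimension, the same layers give simultaneous coresets with the optimal dependence on $k$ and $n$.

Three gaps remain:

- Theorems 1.2 and 1.3 evaluate $\Psi$ at accuracies that differ by $\operatorname{polylog}n$. This matters for weights whose $\Psi$ changes abruptly with $\varepsilon$.
- For symmetric norms that are not ordered weighted sums, our lower bound requires large $k$.
- The two bounds of Theorem 1.1 differ by a factor $O(\log(1/\varepsilon))$.
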